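\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{setting}[THM]{Setting}
\numberwithin{equation}{subsection}

\newcommand{\kk}{\Bbbk}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ov}{\overline}

\begin{document}

\title{The Calabi-Yau property of skew group algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
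\subjclass[2020]{16E65; 16E40; 16E45; 16S35; 16W22}
\keywords{Calabi-Yau algebras; skew group algebras; Tate cohomology; group determinants; fractionally Calabi-Yau algebras}

\begin{abstract}
Consider a differential graded algebra $A$ with an action of a finite group $G$. This article characterises when the skew group algebra $A*G$ is Calabi-Yau, with no assumption on $A$, on $G$ or on the base field. The criterion is the vanishing of a Tate cohomology group together with the invertibility of a group determinant. In the non modular case, and in several modular ones, it is made explicit in terms of conjugacy classes. As an application, if $A*G$ is homologically smooth, then it is fractionally Calabi-Yau exactly when $A$ is.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Calabi-Yau algebras are the algebraic counterparts of varieties with trivial canonical bundle. They provide non commutative crepant resolutions and generalised cluster categories, and many of them are built as skew group algebras. Following \cite{G}, a differential graded (dg) algebra $A$ over a field $\kk$ is \emph{$d$-Calabi-Yau} if
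\begin{itemize}
\item it is (homologically) \emph{smooth}, meaning that $A\in\per(A^e)$, and
\item the bimodule $\omega=\RHom_{A^e}(A,A^e)$ satisfies $\Sigma^d\omega\simeq A$ in $\D(A^e)$.
\end{itemize}
More generally, for $l\geqslant1$, a smooth $A$ is \emph{$(d,l)$-Calabi-Yau} if $\Sigma^d\omega^{\otimes l}\simeq A$, the tensor power being derived and taken over $A$. It is \emph{fractionally Calabi-Yau} if this holds for some $(d,l)$.

Let a finite group $G$ act on $A$. When $|G|$ is invertible in $\kk$ and $A$ is a connected graded algebra, it is known exactly when $A*G$ is Calabi-Yau. The answer involves the Nakayama automorphism and the homological determinant, see \cite{WZ,RRZ,LM2}. The results of \cite{LM2} cover smooth Hopf algebras, but $\kk G$ is not smooth in the modular case. For equivariant derived categories of smooth projective varieties, a criterion is given in \cite{BO}.

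For general dg algebras, the closest earlier work is Le Meur's article \cite{LM}. Its main theorem states that $A*G$ is $d$-Calabi-Yau provided that $|G|$ is invertible in $\kk$, that $A$ is smooth, and that $\Sigma^d\omega\simeq A$ \emph{equivariantly}. It also contains a necessary condition \cite[Proposition 3.4.2]{LM}: if $\HH^0(A)$ is local and $A*G$ is $d$-Calabi-Yau, then $\Sigma^d\omega$ is the twist of $A$ by an element of $G$. There is a gap between these two conditions.

The present article closes this gap by answering the following questions.
\begin{itemize}
\item Which condition on the action is equivalent to $A*G$ being Calabi-Yau, in any characteristic?
\item When does the sufficient condition of \cite{LM} admit a converse, and what replaces it otherwise?
\item What does the Calabi-Yau property of $A*G$ imply for $A$ when $\HH^0(A)$ is arbitrary?
\end{itemize}

\section{Main results and structure of the article}

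The following setting is in force throughout.

\begin{setting}
Let $d$ be an integer and $\kk$ a field of characteristic $p\geqslant0$. Let a finite group $G$ act on a dg $\kk$-algebra $A$ by dg automorphisms. Put $\Lambda=A*G=\bigoplus_{g\in G}Ag$ and $Z=\HH^0(A)$. For a subgroup $H$, put $\Delta_H=A^e*H$, and put $\Delta=\Delta_G$.
\end{setting}

Dg $\Delta$-modules are equivariant $A$-bimodules. Examples are $A$, $\omega$, and $\Lambda$ with the conjugation action. The action is called \emph{tame} if $\sum_g{}^gz=1$ for some $z\in Z$. This is the case when $|G|$ is invertible in $\kk$. The dg algebra $A$ is called \emph{ordinary} if it is concentrated in degree $0$.

Let $c\colon L\to\Lambda$ be a morphism in $\D(A^e)$, with components $c_g\colon L\to Ag$. Fix a total order on $G$. To a cycle $\gamma=(g_1\,g_2\cdots g_r)$ of a permutation of the set $G$, written from its least element, attach
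\[
c_\gamma=c_{g_1g_2^{-1}}\otimes c_{g_2g_3^{-1}}\otimes\cdots\otimes c_{g_rg_1^{-1}}\colon L^{\otimes r}\to A\,.
\]
The \emph{group determinant} of $c$ is
\[
\det(c)=\sum_{\sigma\in\mathfrak S_G}\mathrm{sgn}(\sigma)\bigotimes_{\gamma}c_\gamma\colon L^{\otimes|G|}\to A\,,
\]
where $\gamma$ runs over the cycles of $\sigma$, fixed points included, ordered by their least elements. This is Frobenius' group determinant, expanded by cycles in the manner of Moore's quaternionic determinant \cite{Mo}.

\begin{THM}[Theorem~\ref{t:main}]\label{T:main}
The dg algebra $\Lambda$ is $d$-Calabi-Yau if and only if the two following conditions hold.
\begin{enumerate}[(a)]
\item $A$ is smooth and the Tate cohomology group $\widehat H^0(G,C^*(A))$ of its Hochschild cochain complex vanishes.
\item There is a morphism $c\colon\Sigma^d\omega\to\Lambda$ in $\D(\Delta)$ such that $\det(c)$ is an isomorphism in $\D(A^e)$.
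\end{enumerate}
If the action is tame or $A$ is ordinary, then in (b) it suffices that $c$ be a $G$-invariant element of $\bigoplus_g\HH_d(A,Ag)$.
\end{THM}

Condition (a) is equivalent to the smoothness of $\Lambda$, and for tame actions to that of $A$ (Proposition~\ref{p:smooth}). The main theorem of \cite{LM} is the case where $|G|$ is invertible and $c$ has a single component $c_e$, so that $\det(c)=c_e^{\otimes|G|}$. The next result describes situations where one component is always enough. Twists of this kind go back to \cite{GK,RRZ,LM2}.

\begin{THM}[Theorem~\ref{t:central}]\label{T:central}
If (a) holds and $\Sigma^d\omega\simeq Az$ in $\D(\Delta)$ for a central element $z$ of $G$, then $\Lambda$ is $d$-Calabi-Yau. The converse is true in each of the following cases.
\begin{enumerate}
\item There is an ideal $J$ in the Jacobson radical of $Z$ which contains all composites $A\to Ag\to A$ in $\D(A^e)$ with $g\neq e$, and such that $Z/J$ has no non trivial idempotent.
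\item $Z$ is local and $G$ is abelian.
\item $Z$ is local with residue field $\kk$, and $G$ is a $p$-group.
\end{enumerate}
\end{THM}

Case (1) says that the action is outer. It applies when $Z$ is local and $Ag\not\simeq A$ for all $g\ne e$, and also to faithful actions on commutative domains.

In general several components are needed (Example~\ref{e:dihedral}), and the criterion becomes a count, reminiscent of Schur's count of irreducible projective representations. Given a dg $\Delta$-module $M$, call $g\in G$ \emph{$M$-regular} if $M\simeq Ag$ in $\D(\Delta_{C_G(g)})$.

\begin{THM}[Theorem~\ref{t:local}]\label{T:local}
Assume that $Z$ is local with residue field $\kk$, and that the order of $N=\{g\mid Ag\simeq A\text{ in }\D(A^e)\}$ is invertible in $\kk$. Then $\Lambda$ is $d$-Calabi-Yau if and only if (a) holds and $G$ has as many conjugacy classes of $\Sigma^d\omega$-regular elements as of $A$-regular elements. The assumption on $N$ may be omitted if $A$ is ordinary with centre $\kk$.
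\end{THM}

For tame actions, no assumption on $Z$ is needed. Let $\m$ be a maximal ideal of $Z$. Let $I_\m$ be the group of those $g$ which stabilise $\m$ and act trivially on $Z/\m$. Let $M$ be $A$ or $\Sigma^d\omega$. If $M\simeq Ag$ after localisation at $\m$, then the centraliser of $g$ in $I_\m$ acts on the line $\Hom_{\D(A^e)}(M,Ag)\otimes_ZZ/\m$. Denote by $\rho_\m(M)$ the number of $I_\m$-conjugacy classes of such $g$ for which this action is trivial. Put $E=\bigoplus_g\HH^0(A,Ag)$ and $F=\bigoplus_g\HH_d(A,Ag)$.

\begin{THM}[Theorem~\ref{t:tame}]\label{T:tame}
Assume that the action is tame. Then $\Lambda$ is $d$-Calabi-Yau if and only if $A$ is smooth, $\rho_\m(\Sigma^d\omega)=\rho_\m(A)$ for all maximal ideals $\m$, and the $E^G$-module $F^G$ is cyclic. The last condition may be omitted if $Z$ is semilocal.
\end{THM}

Tameness cannot be dropped from Theorem~\ref{T:tame}, nor the assumption on $N$ from Theorem~\ref{T:local} (Examples~\ref{e:nontame} and \ref{e:N}).

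The last result shows that, for smooth $\Lambda$, the \emph{fractional} Calabi-Yau property is the same for $A$ and $\Lambda$. An analogue of its second part, for abelian categories with periodic Serre duality, is proved in \cite{Ch}.

\begin{THM}[Theorem~\ref{t:frac}]\label{T:frac}
The dg algebra $\Lambda$ is fractionally Calabi-Yau if and only if $A$ is fractionally Calabi-Yau and (a) holds. More precisely:
\begin{enumerate}
\item If $\Lambda$ is $(d,l)$-Calabi-Yau, then $A$ is $(|G|d,|G|l)$-Calabi-Yau.
\item If $A$ is $(d,l)$-Calabi-Yau and (a) holds, then $\Lambda$ is $(q|G|d,q|G|l)$-Calabi-Yau. Here $q=1$ if the action is tame or $\HH^{<0}(A)=0$, and $q$ is a power of $p$ otherwise.
\end{enumerate}
\end{THM}

The factor $|G|$ is optimal in (2) for every $G$, and in (1) for every abelian $G$ (Example~\ref{e:sharp}). It is left open whether $q$ is needed, and whether (1) is optimal for non abelian groups.

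Section~\ref{s:not} fixes the notation. Section~\ref{s:main} proves Theorem~\ref{T:main}. Section~\ref{s:explicit} derives Theorems~\ref{T:central}, \ref{T:local} and \ref{T:tame} and gives examples. Section~\ref{s:frac} proves Theorem~\ref{T:frac}.

\section{Definitions and notation}\label{s:not}

\subsection{Equivariant bimodules}

Write $\D$ for $\D(A^e)$ and $\D(M,M')$ for its morphism spaces. An unadorned $\otimes$ is the derived tensor product over $A$. It makes $\D$ a monoidal category with unit $A$, in which $Ag\otimes Ah=Agh$. The ring $Z=\D(A,A)$ is commutative.

The restriction $\D(\Delta)\to\D$ detects isomorphisms. If $M$ and $M'$ are equivariant, then $G$ acts on $\D(M,M')$, compatibly with composition and with $\otimes$, and morphisms coming from $\D(\Delta)$ are invariant. If $A$ is smooth, then evaluation gives a natural isomorphism
\begin{equation}\label{eq:eval}
\HH_0(A,M)\xrightarrow{\ \sim\ }\D(\omega,M)\,,
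\end{equation}
which is $G$-equivariant for equivariant $M$.

The following facts are \cite[Lemma 3.1.1 and Proposition 3.3.2]{LM}. They hold in any characteristic.
\begin{enumerate}[(F1)]
\item $\Lambda^e$ is free of finite rank over $\Delta$. For $M\in\D(\Delta)$, the $\Lambda$-bimodule $M\otimes^{\mathrm L}_\Delta\Lambda^e$ is $M*G:=M\otimes\Lambda$, and $M$ is a direct summand of $M*G$ in $\D(\Delta)$.
\item $\RHom_{\Lambda^e}(\Lambda,\Lambda^e)\simeq\omega*G$ in $\D(\Lambda^e)$.
\end{enumerate}
Note that $(M*G)\otimes^{\mathrm L}_\Lambda(M'*G)\simeq(M\otimes M')*G$. Also, the sum of the $Ah$ over the conjugacy class of $g$ is coinduced from the dg $\Delta_{C_G(g)}$-module $Ag$. Hence taking components gives
\begin{equation}\label{eq:shapiro}
\Hom_{\D(\Delta)}(M,\Lambda)\simeq\bigoplus_{g}\Hom_{\D(\Delta_{C_G(g)})}(M,Ag)\,,
\end{equation}
where $g$ runs over representatives of the conjugacy classes.

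\subsection{Tate cohomology}

Let $P\to\kk$ be the bar resolution over $\kk G$. Let $P_n\subseteq P$ consist of the terms of homological degree at most $n$, and let $Q_n$ be the cone of $P_n\to\kk$. For a complex $Y$ of $\kk G$-modules,
\[
H^0(G,Y)=H^0\Hom_{\kk G}(P,Y)\quad\text{and}\quad\widehat H^0(G,Y)=\varinjlim_nH^0(G,Q_n\otimes_\kk Y)\,.
\]
If $M$ is equivariant and cofibrant over $A^e$, then $P\otimes_\kk M$ is a homotopically projective resolution of $M$ over $\Delta$. Therefore
\begin{equation}\label{eq:hG}
\Hom_{\D(\Delta)}(M,M')=H^0(G,\Hom_{A^e}(M,M'))\,.
\end{equation}
Taking for $M$ the bar resolution of $A$ yields
\begin{equation}\label{eq:tate}
\widehat H^0(G,C^*(A))=\varinjlim_n\Hom_{\D(\Delta)}(A,Q_n\otimes_\kk A)\,.
\end{equation}

\subsection{Covering algebras}\label{ss:cover}

Let $B$ be a $G$-graded algebra. Its \emph{covering algebra} $\widetilde B\subseteq M_{|G|}(B)$ consists of the matrices with $(g,h)$ entry in $B_{g^{-1}h}$. The group $G$ acts on it through permutation matrices, and $\widetilde B*G\simeq M_{|G|}(B)$, see \cite{CM}. If every $B_g$ contains a unit, then $\widetilde B\simeq M_{|G|}(B_e)$. In this way, the results of this article also apply to crossed products twisted by a cocycle.

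\section{The main theorem}\label{s:main}

Subsection~\ref{ss:smooth} deals with condition (a). The next two subsections describe the morphisms from powers of $\omega$ to $\Lambda$, first globally and then at a prime of $Z$. Subsection~\ref{ss:det} shows that the group determinant detects isomorphisms, and subsection~\ref{ss:main} concludes.

\subsection{Homological smoothness and equivariant lifts}\label{ss:smooth}

The arguments of this subsection are instances of the nilpotence technique of \cite{MNN}. For the related question of the global dimension of crossed products, see \cite{AG,Li}.

\begin{prop}\label{p:smooth}
The following assertions are equivalent.
\begin{enumerate}[(i)]
\item $\Lambda$ is smooth.
\item $A\in\per(\Delta)$.
\item $A$ is smooth and $\widehat H^0(G,C^*(A))=0$.
\item $A$ is smooth and, for some $n$, the augmentation $P_n\otimes_\kk A\to A$ has a section in $\D(\Delta)$.
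\end{enumerate}
They imply that $A*H$ is smooth for all subgroups $H$. They hold if $A$ is smooth and the action is tame.
\end{prop}

\begin{proof}
The equivalence of (i) and (ii) follows from (F1), as in \cite[Proposition 3.2.1]{LM}. Assertion (ii) passes to subgroups because $\Delta$ is free of finite rank over $\Delta_H$. In particular, it implies that $A$ is smooth.

If (ii) holds, then $A$ is compact in $\D(\Delta)$. The union of the $Q_n$ is acyclic, so \eqref{eq:tate} vanishes and (iii) holds. If (iii) holds, then the canonical morphism $A\to Q_n\otimes_\kk A$ is zero for large $n$, which gives (iv). Finally, $P_n\otimes_\kk A$ is a finite extension of shifts of $\kk G\otimes_\kk A\simeq A\otimes_{A^e}\Delta$. Hence (iv) implies (ii).

Assume that $\sum_g{}^gz=1$. Let $X\to A$ be a cofibrant resolution over $\Delta$, and let $f\colon X\to A$ be a morphism of bimodules representing $z$. Then $\xi\mapsto\sum_gg\otimes({}^gf)(\xi)$ is a $\Delta$-linear morphism $X\to P_0\otimes_\kk A$. Its composite with the augmentation represents $1\in Z$, so it is a quasi-isomorphism. Thus the augmentation has a section for $n=0$.
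\end{proof}

\begin{lem}\label{l:lift}
Let $M,M'\in\D(\Delta)$. Assume that the action is tame, or that $\D(M,\Sigma^iM')=0$ for all $i<0$. Then every $f\in\D(M,M')^G$ lifts to $\D(\Delta)$.
\end{lem}

\begin{proof}
Take $M$ cofibrant over $\Delta$. If $\sum_g{}^gz=1$ and $f'$ is a cocycle representing $z\otimes f$, then $\sum_g{}^gf'$ is $\Delta$-linear and represents $f$. In the second case, use \eqref{eq:hG} and the equality $H^0(G,Y)=H^0(Y)^G$, valid when $H^{<0}(Y)=0$.
\end{proof}

\begin{lem}\label{l:power}
Assume that $\Lambda$ is smooth. Let $M\in\D(\Delta)$ and let $y\colon A\to M$ be a $G$-invariant isomorphism in $\D$. Then $M^{\otimes q}\simeq A$ in $\D(\Delta)$, where $q=1$ if the action is tame or $\HH^{<0}(A)=0$, and $q$ is a power of $p$ otherwise.
\end{lem}

\begin{proof}
In view of Lemma~\ref{l:lift}, assume that $p>0$. Take $M$ cofibrant and put $B=\bigoplus_{j\geqslant0}C^*(A,M^{\otimes j})$. This is a dg algebra for the cup product, and $G$ acts on it. Since $y$ is an isomorphism, $H^*(B)=\HH^*(A)[y]$ with $y$ central.

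Filter the dg algebra of group cochains $\Hom_{\kk G}(P,B)$ by the degree in $P$. The resulting spectral sequence is multiplicative, and $y$ is a central element of bidegree $(0,0)$ of $\mathsf E_2=H^*(G,H^*(B))$. By the Leibniz rule, if $y^i$ survives to $\mathsf E_r$, then $y^{ip}$ survives to $\mathsf E_{r+1}$.

Let $n$ be as in Proposition~\ref{p:smooth}(iv) and put $q=p^n$. Then $y^q$ survives to $\mathsf E_{n+2}$. So it is represented by a cocycle of $\Hom_{\kk G}(P_{n+1},C^*(A,M^{\otimes q}))$. This cocycle is a morphism $f\colon P_{n+1}\otimes_\kk A\to M^{\otimes q}$ in $\D(\Delta)$. Its restriction in $\D$ along the base point $\kk\to P_0$ is $y^q$. Consider the composite
\[
A\to P_n\otimes_\kk A\to P_{n+1}\otimes_\kk A\xrightarrow{f}M^{\otimes q}
\]
in $\D(\Delta)$, where the first arrow is a section of the augmentation. In $\D(\kk)$, the inclusion $P_n\to P_{n+1}$ equals the composite $P_n\to\kk\to P_{n+1}$, as is seen on homology. Hence the displayed morphism restricts to $y^q$ in $\D$, and it is an isomorphism.
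\end{proof}

\subsection{Commutation rules}

Until the end of section~\ref{s:explicit}, fix $l\geqslant1$ and put $L=\Sigma^d\omega^{\otimes l}$. Whenever $L$ is used, $A$ is smooth. Put
\[
\B_{j,g}=\D(L^{\otimes j},Ag)\,,\qquad\B_j=\bigoplus_{g\in G}\B_{j,g}=\D(L^{\otimes j},\Lambda)\,,\qquad\B=\bigoplus_{j\geqslant0}\B_j\,.
\]
The tensor product makes $\B$ an $\mathbb N\times G$-graded ring. The group $G$ acts on it by ring automorphisms, and ${}^h\B_{j,g}=\B_{j,hgh^{-1}}$. Write $E=\B_0$, $F=\B_1$, $E_g=\B_{0,g}$ and $F_g=\B_{1,g}$. For $l=1$, this agrees with the notation of Theorem~\ref{T:tame} by \eqref{eq:eval}.

The next lemma is related to the fact that Serre functors act trivially on Hochschild cohomology \cite{Pe}.

\begin{lem}\label{l:comm}
For $x\in\B_{j,g}$ and $u\in E_h$,
\[
xu={}^gu\cdot x\qquad\text{and}\qquad ux={}^hx\cdot{}^{h^{jl}}u\,.
\]
Moreover, $z\otimes\id_L=\id_L\otimes z$ for all $z\in Z$. In particular, $Z$ is central in $\B$.
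\end{lem}

\begin{proof}
For an equivariant $M$, let $\beta_h\colon M\otimes Ah\to Ah\otimes M$ be the isomorphism $m\otimes h\mapsto h\otimes{}^{h^{-1}}m$. Let $f\colon M\to\Lambda$ be a morphism in $\D$. The action on $\Lambda$ is by conjugation, so that, as morphisms $M\otimes Ah\to\Lambda$,
\begin{equation}\label{eq:beta}
(\id_{Ah}\otimes f)\circ\beta_h={}^hf\otimes\id_{Ah}\,.
\end{equation}
Here both sides are followed by the multiplication of $\Lambda$. Take $M=A$, $f=u$ and $g$ in place of $h$, and precompose with $x$. This gives the first rule.

Say that $M$ has \emph{weight} $i$ if, for all $h\in G$ and $u\in E_h$,
\[
u\otimes\id_M=\beta_h\circ(\id_M\otimes{}^{h^i}u)\,.
\]
Weights add under tensor products and are unchanged by suspension. If $\omega$ has weight $1$, then $L^{\otimes j}$ has weight $jl$. The second rule then follows from \eqref{eq:beta} with $f=x$, and the last assertions are the case $h=e$.

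It remains to prove that $\omega$ has weight $1$. Let $y\in\HH_0(A,\omega)$ correspond to $\id_\omega$ under \eqref{eq:eval}. For a bimodule $V$, cyclic rotation of tensors gives an isomorphism
\[
\tau_V\colon\HH_0(A,\omega\otimes V)\to\HH_0(A,V\otimes\omega)\,.
\]
It is natural in $V$, and $\tau_A$ is the identity. Hence $(u\otimes\id)_*y=\tau_{Ah}((\id\otimes u)_*y)$. Take $\omega$ cofibrant over $\Delta$ and compute Hochschild homology as the quotient by commutators. Then $\tau_{Ah}$ is given by $m\otimes h\mapsto h\otimes m$, which is the action of $h$ followed by $\beta_h$. Translating back by \eqref{eq:eval} gives $u\otimes\id_\omega=\beta_h\circ{}^h(\id_\omega\otimes u)=\beta_h\circ(\id_\omega\otimes{}^hu)$.
\end{proof}

\subsection{Localisation at a prime ideal}

The category $\D$ is $Z$-linear through $(z,f)\mapsto z\otimes f$. The functors $-\otimes M$ are $Z$-linear, and so is $L\otimes-$ by Lemma~\ref{l:comm}.

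Let $\p$ be a prime ideal of $Z$ with residue field $\kappa$. Let $\D_\p$ be obtained from $\D$ by localising the morphism spaces. The words ``at $\p$'' refer to this category. By Yoneda's lemma, a morphism is invertible if and only if it is so at all maximal ideals. Each $Ag$ has the local endomorphism ring $Z_\p$ at $\p$. The product of two homogeneous elements of $\B$ which are invertible at $\p$ is invertible at $\p$.

Let $\Gamma$ be the stabiliser of $\p$ and $I$ the kernel of its action on $\kappa$. Put
\[
N=\{g\mid A\simeq Ag\text{ at }\p\}\qquad\text{and}\qquad S=\{g\mid L\simeq Ag\text{ at }\p\}\,.
\]

\begin{lem}\label{l:res}
Let $s\in S$.
\begin{enumerate}
\item $N$ is a subgroup normalised by $s$, and $L^{\otimes j}\simeq Ag$ at $\p$ if and only if $g\in Ns^j$. All these $g$ lie in $I$.
\item The homogeneous elements of $\B_\p$ which are not invertible at $\p$ span an ideal. The quotient $\ov\B$ is a $\kappa$-algebra on which $\Gamma$ acts. Its component $\ov\B_{j,g}$ is a line if $g\in Ns^j$ and is zero otherwise. Products of non zero homogeneous elements of $\ov\B$ are non zero.
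\item If $n\in N$ and $u\in\ov E_n$, then $uy={}^ny\cdot u$ for all $y\in\ov\B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $N$ is closed under products, so it is a subgroup. At $\p$, one has $Ag\simeq Ah$ if and only if $gh^{-1}\in N$, and $L^{\otimes j}\simeq As^j$. This gives the second claim. Then $sN\subseteq S=Ns$, so $s$ normalises $N$.

If $g\in Ns^j$, then $(\B_{j,g})_\p$ is free of rank one over $Z_\p$, and its generators are its invertible elements. By Lemma~\ref{l:comm}, it is annihilated by all $z-{}^gz$. Hence $g\in I$.

(2) Let $x\in(\B_{j,g})_\p$ and $y\in(\B_{i,h})_\p$ be such that $xy=(x\otimes\id)\circ(\id\otimes y)$ is invertible. The three objects $L^{\otimes(j+i)}$, $L^{\otimes j}\otimes Ah$ and $Agh$ have local endomorphism rings. Hence both factors are invertible, and so is $x$. By (1), it follows that $h\in Ns^i$. Thus $y=zy_0$ with $y_0$ invertible and $z\in Z_\p$, and $z$ must be a unit. So the non invertible elements span an ideal. The other claims follow from the proof of (1).

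(3) Assume $u\neq0$. The first rule of Lemma~\ref{l:comm} gives $uu={}^nu\cdot u$, so ${}^nu=u$. Now apply the second rule.
\end{proof}

Thus $\ov E$ is a twisted group algebra of $N$ over $\kappa$, and $\ov F$ is free of rank one over $\ov E$ on either side. By (3), the $N$-invariant elements of $\ov\B$ commute with $\ov E$. Call $c\in F^G$ a \emph{generator at $\p$} if $S\neq\emptyset$ and $\ov E\,\ov c=\ov F$, or equivalently $\ov c\,\ov E=\ov F$.

\subsection{The group determinant}\label{ss:det}

For $c\in F$, let $\widetilde c\colon L\otimes\Lambda\to\Lambda$ be $c\otimes\id$ followed by the multiplication. Its components are the morphisms $c_{gh^{-1}}\otimes\id\colon L\otimes Ah\to Ag$.

\begin{prop}\label{p:det}
Let $c\in F^G$ and let $\p$ be a prime ideal of $Z$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item $\widetilde c$ is invertible at $\p$.
\item $c$ is a generator at $\p$.
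\item $\det(c)$ is invertible at $\p$.
\end{enumerate}
\end{prop}

\begin{proof}
Work in $\D_\p$.

\emph{Step 1: each of (i) and (iii) implies $S\neq\emptyset$.} Assume (i). Since the endomorphism ring of $A$ is local, one of the components $L\otimes Ah\to A$ of $\widetilde c$ is a split epimorphism. So some $c_s\colon L\to As$ is a split epimorphism, and so is $c_s\otimes\id_\Lambda$. The source and the target of the latter are isomorphic to $\Lambda$, whose endomorphism ring is semiperfect. Therefore it is invertible, and so is $c_s$.

Assume (iii). Then $L^{\otimes|G|}\simeq A$, so $L\otimes-$ is an equivalence and $L$ has a local endomorphism ring. One of the monomials of $\det(c)$ is invertible. Its first factor $c_s$ is then a split epimorphism, and hence invertible.

From now on, assume that $S\neq\emptyset$.

\emph{Step 2: (i) is equivalent to (ii).} The objects $L\otimes Ah$ and $Ag$ have local endomorphism rings, and each of them is isomorphic to some $L\otimes Ak$ with $k\in G$. Hence $\widetilde c$ is invertible if and only if, for each $k$, it induces a bijection on morphisms out of $L\otimes Ak$ modulo the radical. By Lemma~\ref{l:res}, modulo the radical, the space of morphisms $L\otimes Ak\to L\otimes Ah$ is $\ov E_{hk^{-1}}$ and that of morphisms $L\otimes Ak\to Ag$ is $\ov F_{gk^{-1}}$. So the induced map is the left multiplication $\ov c\colon\ov E\to\ov F$.

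\emph{Step 3: a central subalgebra.} If $\ov c=0$, then (ii) and (iii) both fail. Otherwise, choose $s$ such that $x=\ov c_s\neq0$. As $c$ is invariant, ${}^sx=x$. Hence the identity $xy={}^sy\cdot x$ holds for $y=x$. It holds for $y\in\ov E$ by Lemma~\ref{l:comm}. Since $x$ and $\ov E$ generate $\ov\B$, it holds for all $y$. Combining this with Lemma~\ref{l:res}(3) gives
\[
wy={}^gy\cdot w\qquad\text{for all }w\in\ov\B_{j,g}\text{ and }y\in\ov\B\,.
\]
In particular, $\bigoplus_j\ov\B_{j,e}$ is central. It is a polynomial ring $\kappa[t]$, where the degree of $t$ is the order of $s$ modulo $N$. Put $W=\ov\B[t^{-1}]$. Every non zero homogeneous element of $W$ is invertible, since its $|G|$-th power lies in $\kappa^\times t^{\mathbb Z}$.

\emph{Step 4: (ii) is equivalent to (iii).} Consider the matrix $C=(\ov c_{gh^{-1}})_{g,h\in G}$ over $W$. The space of columns over $W$ is the direct sum, over $(j,k)\in\mathbb Z\times G$, of the spaces of columns whose $h$-th entry lies in $W_{j,hk^{-1}}$ for all $h$. The $(j,k)$ summand identifies with $W_j=\ov Ex^j$, and $C$ maps it to the $(j+1,k)$ summand by left multiplication by $\ov c$. Therefore (ii) holds if and only if $C$ is invertible.

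Put $H=N\langle s\rangle$. The entry $\ov c_{gh^{-1}}$ vanishes unless $Hg=Hh$. Choose a representative $g_0$ in each right coset of $H$. For $g\in Hg_0$, choose a non zero homogeneous $w_g\in W$ of $G$-degree $gg_0^{-1}$. Then the matrix
\[
C'=(w_g^{-1}\,\ov c_{gh^{-1}}\,w_h)_{g,h\in G}
\]
has its entries in the commutative ring $\kappa[t^{\pm1}]$. The product of its entries along a cycle $\gamma=(g_1\cdots g_r)$ is $w_{g_1}^{-1}\ov{c_\gamma}w_{g_1}$. This equals $\ov{c_\gamma}$ by Step 3. So the usual determinant of $C'$ is the image of $\det(c)$ in $\ov\B$.

This image is homogeneous, so it is a unit of $\kappa[t^{\pm1}]$ exactly when it is non zero, that is, when (iii) holds. Since $W$ is free over $\kappa[t^{\pm1}]$, the matrix $C'$ is invertible over $\kappa[t^{\pm1}]$ if and only if $C$ is invertible over $W$.
\end{proof}

\subsection{Main theorem}\label{ss:main}

Theorem~\ref{T:main} is the case $l=1$ of the following statement.

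\begin{thm}\label{t:main}
The dg algebra $\Lambda$ is $(d,l)$-Calabi-Yau if and only if (a) holds and there is a morphism $c\colon L\to\Lambda$ in $\D(\Delta)$ such that $\det(c)$ is invertible in $\D$. If the action is tame or $A$ is ordinary, it suffices that $c\in F^G$.
\end{thm}

\begin{proof}
By Proposition~\ref{p:smooth}, (a) means that $\Lambda$ is smooth. Assume this. By (F2), $\Lambda$ is then $(d,l)$-Calabi-Yau if and only if $L*G\simeq\Lambda$ in $\D(\Lambda^e)$. By (F1) and adjunction, the morphisms $L*G\to\Lambda$ correspond to the morphisms $c\colon L\to\Lambda$ in $\D(\Delta)$, and the underlying morphism in $\D$ is $\widetilde c$. Applying Proposition~\ref{p:det} at all maximal ideals shows that $\widetilde c$ is invertible if and only if $\det(c)$ is.

Now let $c\in F^G$ have an invertible determinant. Then $\widetilde c$ is an isomorphism in $\D(A\otimes_\kk\Lambda^{\mathrm{op}})$. By adjunction,
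\begin{equation}\label{eq:free}
\D(A,\Sigma^i\Lambda)\to\D(L,\Sigma^i\Lambda)\,,\qquad u\mapsto uc\,,
\end{equation}
is bijective for all $i$. If $A$ is ordinary, these groups vanish for $i<0$. So, in both cases, $c$ lifts to $\D(\Delta)$ by Lemma~\ref{l:lift}.
\end{proof}

\section{Application to explicit criteria}\label{s:explicit}

The results of this section are proved for $L=\Sigma^d\omega^{\otimes l}$. Taking $l=1$ gives Theorems~\ref{T:central}, \ref{T:local} and \ref{T:tame}.

\subsection{Twists by central elements}

\begin{thm}\label{t:central}
If (a) holds and $L\simeq Az$ in $\D(\Delta)$ for a central $z\in G$, then $\Lambda$ is $(d,l)$-Calabi-Yau. The converse holds in cases (1), (2) and (3) of Theorem~\ref{T:central}.
\end{thm}

\begin{proof}
For central $z$, the bimodule $Az$ is a direct summand of $\Lambda$ in $\D(\Delta)$. An isomorphism $c\colon L\to Az$ has determinant $\pm c^{\otimes|G|}$, which proves the first claim.

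Conversely, let $c$ be as in Theorem~\ref{t:main}. By Proposition~\ref{p:det}, it is a generator at every prime. It suffices to find a central $z$ such that $c_z$ is invertible.

(1) If $\p\supseteq J$, then $N=\{e\}$ at $\p$. So exactly one $c_g$ is invertible at $\p$. The sets $\{\p\supseteq J\mid c_g\text{ is invertible at }\p\}$ are open and partition the connected space $\mathrm{Spec}(Z/J)$. Hence a single $c_z$ is invertible at all $\p\supseteq J$. These primes include all maximal ideals, so $c_z$ is invertible. Then $c_{gzg^{-1}}={}^gc_z$ is invertible too, and uniqueness gives $gzg^{-1}=z$ for all $g$.

(2) Since $\ov c\neq0$ at the maximal ideal, some $c_z$ is invertible.

(3) After extending scalars to an algebraic closure of $\kk$, the algebra $\ov E$ is the group algebra of the $p$-group $N$. The quotient of $\ov F$ by its radical is then a line, on which the $p$-group $G$ acts trivially. The image of $\ov c$ in this line is non zero. Each non central conjugacy class contributes a multiple of $p$ equal terms to it. So $\ov c_z\neq0$ for some central $z$.
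\end{proof}

\subsection{Counting conjugacy classes}

\begin{lem}\label{l:count}
Let $\m$ be a maximal ideal at which $S\neq\emptyset$ and $|N|$ is invertible in $\kk$. Let $\mathcal F$ be an $\ov E^\Gamma$-submodule of $\ov F^\Gamma$. Then $\mathcal F$ contains an element $y$ with $\ov Ey=\ov F$ if and only if $\mathcal F$ and $\ov E^\Gamma$ have the same dimension over $\kappa^\Gamma$.
\end{lem}

\begin{proof}
The algebra $\ov E$ is semisimple by Maschke's theorem. The elements of $\ov E^\Gamma$ and $\ov F^\Gamma$ commute with $\ov E$ by Lemma~\ref{l:res}(3). So $\ov E^\Gamma$ is a product of fields. Let $\varepsilon$ be one of its primitive idempotents, and let $0\neq y\in\varepsilon\mathcal F$.

The annihilator of $y$ in $\ov E$ is a $\Gamma$-stable two-sided ideal. It is therefore generated by an idempotent of $\ov E^\Gamma$, which must be $1-\varepsilon$. Thus the $\Gamma$-equivariant map $\varepsilon\ov E\to\varepsilon\ov F$, $u\mapsto uy$, is injective. It is bijective because $\ov F$ is free of rank one. Taking invariants gives $\varepsilon\mathcal F=\varepsilon\ov E^\Gamma y$.

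Hence each $\varepsilon\mathcal F$ is either zero or isomorphic to $\varepsilon\ov E^\Gamma$. Both conditions of the lemma say that no $\varepsilon\mathcal F$ is zero.
\end{proof}

\begin{thm}\label{t:local}
Assume that $Z$ is local with residue field $\kk$. Assume either that $|N|$ is invertible in $\kk$, or that $A$ is ordinary with centre $\kk$. Then $\Lambda$ is $(d,l)$-Calabi-Yau if and only if (a) holds and $G$ has equally many conjugacy classes of $L$-regular and of $A$-regular elements.
\end{thm}

\begin{proof}
Both sides imply that $\Lambda$ is smooth. Both also imply that $S\neq\emptyset$, since $e$ is $A$-regular. Assume these two properties. Here $\Gamma=I=G$.

Suppose that $A$ is ordinary with centre $\kk$ and that some $g\in N$ has order $p$. Then $g$ is inner, and $A*\langle g\rangle\simeq A\otimes_\kk R$ with $R=\kk[v]/(v^p-\lambda)$ and $\lambda\in\kk^\times$. This algebra is smooth by Proposition~\ref{p:smooth}. Restricting to $R^e$ shows that $R$ has finite projective dimension as a bimodule, which is false. So $|N|$ is invertible in all cases.

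Let $\mathcal E\subseteq\ov E^G$ and $\mathcal F\subseteq\ov F^G$ be the images of $\Hom_{\D(\Delta)}(A,\Lambda)$ and $\Hom_{\D(\Delta)}(L,\Lambda)$. Then $\mathcal F$ is an $\mathcal E$-module. By \eqref{eq:shapiro}, their dimensions are the numbers of $A$-regular and of $L$-regular classes. By Theorem~\ref{t:main} and Proposition~\ref{p:det}, $\Lambda$ is $(d,l)$-Calabi-Yau if and only if $\mathcal F$ contains a generator of $\ov F$. In view of Lemma~\ref{l:count}, it remains to prove that $\mathcal E=\ov E^G$.

This amounts to showing that $n\in N$ is $A$-regular whenever $C=C_G(n)$ acts trivially on $\ov E_n$. Let $u\in E_n$ be invertible. Let $U$ be a Sylow $p$-subgroup of $C$, taken trivial if $p=0$. The elements ${}^hu$, for $h\in C$, lie in $Zu$, so they commute. Hence $u'=\prod_{h\in U}{}^hu$ is $U$-invariant, and $u''=\sum_{h\in C/U}{}^hu'$ is $C$-invariant. The image of $u''$ in $\ov E$ is $[C:U]\,\ov u^{|U|}\neq0$. So $u''$ is a $C$-invariant isomorphism $A\to An^{|U|}$.

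Lemma~\ref{l:power}, applied to $C$, gives $An^{q|U|}\simeq A$ in $\D(\Delta_C)$. The order of $n$ is prime to $q|U|$, so $n$ is a power of $n^{q|U|}$. Thus $An\simeq A$ in $\D(\Delta_C)$.
\end{proof}

\begin{thm}\label{t:tame}
Assume that the action is tame. Then $\Lambda$ is $(d,l)$-Calabi-Yau if and only if $A$ is smooth, $\rho_\m(L)=\rho_\m(A)$ for all maximal ideals $\m$, and $F^G$ is a cyclic $E^G$-module. The last condition may be omitted if $Z$ is semilocal.
\end{thm}

\begin{proof}
Assume that $A$ is smooth, and let $\sum_g{}^gz=1$. By Proposition~\ref{p:smooth}, Proposition~\ref{p:det} and Theorem~\ref{t:main}, $\Lambda$ is $(d,l)$-Calabi-Yau if and only if some $c\in F^G$ is a generator at all maximal ideals.

Fix $\m$. Modulo $\m$, the sum $\sum_g{}^gz$ is a multiple of $|I|$. So $|I|$ is invertible, and hence so is $|N|$. If $S=\emptyset$, then $\rho_\m(L)=0<\rho_\m(A)$ and there is no generator at $\m$. Otherwise, Galois descent along $\kappa/\kappa^\Gamma$ gives
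\[
\dim_{\kappa^\Gamma}\ov F^\Gamma=\dim_\kappa\ov F^I=\rho_\m(L)\,.
\]
The second equality holds because $I$ permutes the lines $\ov F_s$. Likewise, $\dim_{\kappa^\Gamma}\ov E^\Gamma=\rho_\m(A)$. By Lemma~\ref{l:count}, the equality $\rho_\m(L)=\rho_\m(A)$ means that $\ov F^\Gamma$ contains a generator of $\ov F$.

This proves that the equalities are necessary. The cyclicity is necessary as well, since $F^G=E^Gc$ by \eqref{eq:free}.

Conversely, assume the equalities. Let $\Omega$ be a finite $G$-stable set of maximal ideals. By the Chinese remainder theorem, $F$ surjects onto the direct sum of the spaces $\ov F$ attached to the $\m\in\Omega$. The map remains surjective on $G$-invariants: if $f$ lifts an invariant element, then so does $\sum_g{}^g(zf)$. The invariants of the target form the direct sum of the spaces $\ov F^\Gamma$, one for each orbit. Hence some $c\in F^G$ is a generator at all $\m\in\Omega$. This settles the semilocal case.

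In general, write $F^G=E^Gc_0$. At each $\m$, some $E^G$-multiple of $c_0$ is a generator. So $c_0$ is a generator at every $\m$.
\end{proof}

\subsection{Examples}

In this subsection $l=1$. For a smooth commutative algebra $R$ of dimension $d$, the isomorphisms $\Sigma^d\omega\to R$ are identified with the generators of $\HH_d(R)=\Omega^d_R$.

\begin{ex}[The converse of the main theorem of \cite{LM} is false]
Let $A=M_2(\mathbb C[x])$ and $G=\langle g,h\rangle\simeq(\mathbb Z/2)^2$. Let $g$ act by conjugation by $a=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Let $h$ act by conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ composed with $x\mapsto-x$. The isomorphisms $\Sigma\omega\to A$ are the non zero scalar multiples of $dx$, and none of them is invariant. However, $u=ag\in E_g$ satisfies ${}^gu=u$ and ${}^hu=-u$. So $u\,dx$ is an invariant isomorphism $\Sigma\omega\to Ag$. Thus $A$ and $\Lambda$ are both $1$-Calabi-Yau, although $\Sigma\omega\not\simeq A$ in $\D(\Delta)$.
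\end{ex}

\begin{ex}[Central twists are not enough]\label{e:dihedral}
Let $B=\mathbb C\langle x,y\rangle/(xy+yx)$. It has dimension $2$ and its Nakayama automorphism $\mu\colon(x,y)\mapsto(-x,-y)$ is not inner. Let $G\subset PGL_2(\mathbb C)$ be dihedral of order $8$, with a Klein subgroup $V$. Let $G$ act on $A=M_2(\mathbb C)\otimes_{\mathbb C}B$, by conjugation on the first factor and through $G/V\simeq\langle\mu\rangle$ on the second one.

The centraliser of $M_2(\mathbb C)$ in $\Lambda$ is a crossed product of $B$ by $G$ with a scalar cocycle. The part of it spanned by $V$ is a copy of $M_2(\mathbb C)$ which commutes with $B$. Taking centralisers again gives $\Lambda\simeq M_4(B*\langle\mu\rangle)$. Since $x\mu$ commutes with $y$, one has $B*\langle\mu\rangle\simeq\mathbb C[x\mu,y]*\{\pm1\}$. So $\Lambda$ is $2$-Calabi-Yau.

On the other hand, the centre of $G$ lies in $V$, which acts by inner automorphisms, and $A$ is not Calabi-Yau. Hence $\Sigma^2\omega\not\simeq Az$ for all central $z$, even in $\D$.
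\end{ex}

\begin{ex}[A Calabi-Yau skew group algebra for a non tame action]\label{e:wild}
Let $p>0$ and let $\xi\in\kk^\times$ have infinite order. The quantum torus $B=\kk\langle v^{\pm1},w^{\pm1}\rangle/(vw-\xi wv)$ is $2$-Calabi-Yau. Grade it by $G=\mathbb Z/p$ using the degree in $v$, and put $A_0=\widetilde B$. By subsection~\ref{ss:cover}, $A_0$ is a matrix algebra over the quantum torus with parameter $\xi^p$. So it is $2$-Calabi-Yau with centre $\kk$, and the action is not tame. Yet $A_0*G\simeq M_p(B)$ is $2$-Calabi-Yau.
\end{ex}

\begin{ex}[Tameness is needed in Theorem~\ref{T:tame}]\label{e:nontame}
Let $p=2$ and let $A_0$ be as in Example~\ref{e:wild}, with group $\langle h\rangle$. Let $R$ be the localisation of $\kk[x,u]$ at $(x,u-1)$. Let $h$ act on $R$ by $x\mapsto xu$ and $u\mapsto u^{-1}$.

The algebra $A_1=R\otimes_\kk A_0$ is $4$-Calabi-Yau with centre $R$. The algebra $\Lambda_1=A_1*\langle h\rangle$ is smooth, because a section as in Proposition~\ref{p:smooth}(iv) for $A_0$ can be tensored with $R$. As $h$ acts non trivially on the centre, $N=S=\{e\}$. Characters of $\langle h\rangle$ are trivial, so $\rho_\m(\Sigma^4\omega)=\rho_\m(A_1)=1$.

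Now $h$ acts trivially on the line $\HH_2(A_0)$ and multiplies $dx\wedge du/u$ by $u$. An invariant generator of $\HH_4(A_1)$ would therefore give a unit $f\in R$ with $u\,{}^hf=f$. Since $h$ acts trivially modulo $(x,(u-1)^2)$, this equation forces $f\in(x,u-1)$. By Theorem~\ref{t:central}, $\Lambda_1$ is not $4$-Calabi-Yau.
\end{ex}

\begin{ex}[The assumption on $N$ is needed in Theorem~\ref{T:local}]\label{e:N}
Keep the preceding notation. The ring $R$ is obtained by inverting fourth powers, so it is graded by $\mathbb Z/4$ with $\deg x=1$ and $\deg u=2$. Moreover, ${}^hR_i=R_{-i}$. The dihedral group $G=\langle r,h\rangle$ of order $8$ acts on $\widetilde R\subset M_4(R)$: the element $r$ shifts the indices, and $h$ changes their sign and acts on the entries. Put $A=\widetilde R\otimes_\kk A_0$, with $r$ acting trivially on $A_0$. Then $\Lambda\simeq M_4(\Lambda_1)$ is smooth and is not $4$-Calabi-Yau.

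The centraliser of $A$ in $A*\langle r\rangle\simeq M_4(R)\otimes_\kk A_0$ is $R$, and $E_{r^i}=R_{\pm i}$. So $Z=R_0$ is local with residue field $\kk$. The elements outside $\langle r\rangle$ act non trivially on $Z$, and $R_i$ contains a unit only for even $i$. Hence $N=\{e,r^2\}$.

An invariant unit in $R_2$ would reduce modulo $x$ to $uf(t)$, where $t=u^2$, $f(1)\neq0$ and $tf(t)=f(t^{-1})$. This is impossible modulo $(t-1)^2$. So $\{e\}$ is the only $A$-regular class.

The Koszul bimodule resolution of $R$ on $x$ and $u$ is homogeneous, and $\deg x+\deg u=3$. It follows that $\Sigma^4\omega\simeq Ar^{\pm1}$ in $\D(\Delta_{\langle r\rangle})$. Thus $S=\{r,r^{-1}\}$, and this is the only $\Sigma^4\omega$-regular class. The two counts agree.
\end{ex}

\section{Application to fractionally Calabi-Yau algebras}\label{s:frac}

\subsection{Ascent and descent}

The following statement is Theorem~\ref{T:frac}.

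\begin{thm}\label{t:frac}
If $\Lambda$ is $(d,l)$-Calabi-Yau, then (a) holds and $A$ is $(|G|d,|G|l)$-Calabi-Yau. If $A$ is $(d,l)$-Calabi-Yau and (a) holds, then $\Lambda$ is $(q|G|d,q|G|l)$-Calabi-Yau, with $q$ as in Lemma~\ref{l:power}.
\end{thm}

\begin{proof}
Put $L=\Sigma^d\omega^{\otimes l}$. In the first situation, Theorem~\ref{t:main} provides (a) and an isomorphism $\det(c)\colon L^{\otimes|G|}\to A$.

In the second one, let $x\colon A\to L$ be an isomorphism in $\D$. The ring $\bigoplus_j\D(A,L^{\otimes j})=Z[x]$ is commutative. Hence $\prod_g{}^gx$ is a $G$-invariant isomorphism $A\to L^{\otimes|G|}$. By Lemma~\ref{l:power}, $L^{\otimes q|G|}\simeq A$ in $\D(\Delta)$. Now apply $-*G$ and use (F2).
\end{proof}

\subsection{Optimality}

\begin{ex}\label{e:sharp}
Let $G$ be any finite group and put $d=|G|$. Let $A\subset\mathbb C[t_g^{\pm1}\mid g\in G]$ be spanned by the monomials $t^v$, for $v\in\mathbb ZG$, of non negative total degree. Let $G$ act by left translation of the indices. Then $A$ is a polynomial ring in $t_e$ over the Laurent ring in the $t_g/t_e$. It is $d$-Calabi-Yau, with volume form $\nu=t_e\bigwedge_gdt_g/t_g$.

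Suppose that $\Lambda$ is $(ld,l)$-Calabi-Yau. The action on the domain $A$ is faithful, so case (1) of Theorem~\ref{t:central} applies, necessarily with $z=e$. Hence $t^v\nu^{\otimes l}$ is invariant for some $v$ of total degree $0$. Then $v+le$ is an invariant element of $\mathbb ZG$, that is, a multiple of $\sum_gg$. So $|G|$ divides $l$, and the factor $|G|$ in Theorem~\ref{T:frac}(2) is optimal.

Now let $G$ be abelian, and let $A$ be the algebra just constructed for the character group $\widehat G$. Then $G$ acts on $A'=A*\widehat G$, and $A'*G\simeq M_{|G|}(A)$ by \cite{CM}. So $A'*G$ is $d$-Calabi-Yau, whereas $A'$ is $(ld,l)$-Calabi-Yau only when $|G|$ divides $l$. Thus Theorem~\ref{T:frac}(1) is optimal for abelian groups.
\end{ex}

\end{document}
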